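\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\B}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ddb}{i\partial\bar\partial}

\title[Intermediate hyperbolicity and automorphisms]
{A short proof that $(n-1)$-analytically hyperbolic
compact manifolds have finitely many automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Etesse proved that a compact complex $n$-manifold which is
$(n-1)$-analytically hyperbolic has a finite automorphism group. We give a
self-contained proof of about one page. It rests on the inequality
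$\|dg\|\le C\,|\det dg|$ for all automorphisms $g$, and uses neither measure
hyperbolicity nor Lie theory. Integrating the square of the same inequality
gives Etesse's two theorems with an exceptional set, under weaker hypotheses
and without any extension theorem for meromorphic maps.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n\ge2$, and let
$\B^\ell\subset\CC^\ell$ be the unit ball. For $1\le\ell\le n$, the
Kobayashi--Eisenman pseudometric \cite{Ei,GW} of a decomposable
$\xi\in\bigwedge^\ell T_xX$ is
\[
 e_\ell(\xi)=\inf\bigl\{1/R:\ R>0,\ f\colon\B^\ell\to X\text{ holomorphic},\
 f(0)=x,\ f_*(\partial_1\wedge\dots\wedge\partial_\ell|_0)=R\xi\bigr\}.
\]
Let $\Delta\subsetneq X$ be closed. One says that $X$ is
\emph{$\ell$-analytically hyperbolic modulo $\Delta$} if $e_\ell$ is bounded
below by a continuous Finsler pseudometric which is a metric over
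$X\setminus\Delta$. The words ``modulo $\Delta$'' are omitted when
$\Delta=\emptyset$. The main theorem of Etesse's paper \cite{Et} is the
following.

\begin{theorem}[{\cite[Theorem 1.3]{Et}}]\label{A}
If $X$ is $(n-1)$-analytically hyperbolic, then $\Aut(X)$ is finite.
\end{theorem}

\subsection*{Previous work}
Finiteness of $\Aut(X)$ is due to Kobayashi for $\ell=1$ \cite{Ko}, and Wong
proved discreteness for $\ell=n$ \cite{Wo}. The only proof of Theorem~\ref{A}
that I know is Etesse's. It first establishes a sequential criterion for
hyperbolicity and the passage from $\ell$ to $\ell+1$
\cite[Lemmas 2.2, 2.3 and Proposition 2.4]{Et}, so that $e_n$ is nondegenerate.
Discreteness then comes from the Bochner--Montgomery theorem \cite{BM}.
Compactness is proved by contradiction. The Jacobians of a divergent sequence
are bounded using $e_n$, a matrix lemma \cite[Lemma 2.5]{Et} yields contracted
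vectors, and a cofactor expansion yields an unbounded minor.

Etesse also proves finiteness when $X$ is projective, $n$-analytically
hyperbolic, and $(n-1)$-analytically hyperbolic modulo $\Delta$, in two cases.
In the first, the Hausdorff measure $\mathcal H^{2n-3}(\Delta)$ is zero
\cite[Theorems 1.4 and 2.7]{Et}. In the second, $\Delta$ is analytic and $X$
has a meromorphic extension property called $n$-Picard hyperbolicity
\cite[Theorem 1.5]{Et}. The proofs extend limits of automorphisms across
$\Delta$, using Siu's extension theorem \cite{Siu}, an argument of Yau
\cite{Yau} and, in the second case, resolution of singularities.

Algebraic analogues are proved in \cite{BKV,EJR}. The recent theorems on
positivity of the canonical bundle \cite{OAI,QT,Zh} assume nondegeneracy of
$e_1$, so they do not cover Theorem~\ref{A} for $n\ge3$.

\subsection*{What is new}
We deduce Theorem~\ref{A} from the inequality
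\[
 \|dg_x\|\le C\,|\det dg_x|\qquad(g\in\Aut(X)),
\]
which is obtained by evaluating $e_{n-1}$ on the hyperplane that $dg_x$ expands
least. This one computation replaces the four auxiliary statements cited above
and the argument with divergent sequences of matrices. The pseudometric $e_n$
never appears. The whole proof uses only the singular value decomposition, the
theorems of Arzel\`a--Ascoli and Montel, and the flow of a vector field.

The inequality needs hyperbolicity only at $x$, and none at $g(x)$. Moreover,
the integral of $|\det dg|^2$ does not depend on $g$. These two observations
give the following theorem, which appears to be new.

\begin{theorem}\label{B}
Let $X$ be K\"ahler and $(n-1)$-analytically hyperbolic modulo $\Delta$.
Suppose that
\begin{enumerate}
\item[(a)] $\mathcal H^{2n-2}(\Delta)=0$, or
\item[(b)] $\Delta$ is a proper analytic subset.
\end{enumerate}
Then $\Aut(X)$ is finite.
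\end{theorem}

This contains Theorems 1.4, 1.5 and 2.7 of \cite{Et}. The hypotheses of
$n$-analytic and $n$-Picard hyperbolicity are removed, K\"ahler replaces
projective, and $2n-2$ replaces $2n-3$. We do not settle whether $n$-analytic
hyperbolicity alone implies finiteness \cite[Conjecture 1.1]{Et}.

\subsection*{Credit for ideas}
The plan of bounding derivatives and excluding vector fields is classical.
Comparing $(n-1)$-minors with the determinant, and $g$ with $g^{-1}$, already
occurs in \cite{Et}. Lemma~\ref{fields} is the usual flow argument (compare
\cite[Lemma 2.6]{Et}). Lemma~\ref{cartan} is the small part of \cite{BM} that
is needed, and we prove it by H.~Cartan's method of difference quotients
\cite{Ca}. The action on cohomology is used for a similar purpose in
\cite{BKV}, and the rescaling at the end of Section~\ref{secB} follows Brody
\cite{Bro}.

\section{Proof of Theorem \ref{A}}\label{secA}

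Let $X$ be $(n-1)$-analytically hyperbolic modulo $\Delta$, and put
$U=X\setminus\Delta$ and $e=e_{n-1}$. For Theorem~\ref{A} one has $U=X$. Fix a
Hermitian metric on $X$. For $g\in\Aut(X)$, let $\|dg_x\|$ be the operator
norm, and let $J_g(x)=|\det dg_x|$, computed in orthonormal bases.

Composing the maps $f$ with $g$ and with $g^{-1}$ shows that
$e(g_*\xi)=e(\xi)$. By hypothesis, for each compact $K\subset U$ there is $c>0$
such that
\begin{equation}\label{lower}
 e(\xi)\ge c\,|\xi|\quad\text{over }K.
\end{equation}
There is also a constant $b$ such that
\begin{equation}\label{upper}
 e(\xi)\le b\,|\xi|\quad\text{over }X.
\end{equation}
To see this, take finitely many coordinate balls of radius $2$ whose concentric
unit balls cover $X$, and use the maps $f(z)=a+\sum z_ju_j$ with $|a|<1$ and
$u_1,\dots,u_{n-1}$ orthonormal in $\CC^n$.

\begin{lemma}\label{key}
For each compact $K\subset U$ there is $C\ge1$ such that, for all $g\in\Aut(X)$
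and $x\in K$,
\[
 \|dg_x\|\le C\,J_g(x)\qquad\text{and}\qquad J_g(x)\ge C^{-2}.
\]
\end{lemma}

\begin{proof}
Choose an orthonormal basis $u_1,\dots,u_n$ of $T_xX$ whose images under $dg_x$
are orthogonal, of lengths $s_1\ge\dots\ge s_n>0$. For
$\xi=u_2\wedge\dots\wedge u_n$, \eqref{lower} and \eqref{upper} give
\[
 c\le e(\xi)=e(g_*\xi)\le b\,s_2\cdots s_n=b\,\frac{J_g(x)}{\|dg_x\|}.
\]
This is the first inequality, with $C=\max(1,b/c)$. It implies
$J_g\le\|dg\|^n\le C^nJ_g^n$ on $K$, and so $J_g\ge C^{-n/(n-1)}\ge C^{-2}$.
\end{proof}

\begin{lemma}\label{fields}
Every holomorphic vector field $v$ on $X$ is zero.
\end{lemma}

\begin{proof}
Otherwise $v(x)\ne0$ for some $x\in U$. Choose a holomorphic map
$h\colon\B^{n-2}\to X$ with $h(0)=x$ and
$\xi:=v(x)\wedge h_*(\partial_1\wedge\dots\wedge\partial_{n-2}|_0)\ne0$. (For
$n=2$, $h$ is the point $x$ and $\xi=v(x)$.) As $X$ is compact, the flow
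$\varphi_t$ of $v$ exists for all $t\in\CC$. The map
$(t,z)\mapsto\varphi_{Rt}(h(z))$ on $\B^{n-1}$ shows that $e(\xi)\le1/R$ for
every $R>0$. This contradicts \eqref{lower}.
\end{proof}

\begin{lemma}\label{cartan}
A set of automorphisms of $X$ with uniformly bounded differentials is finite.
\end{lemma}

\begin{proof}
Otherwise, by Arzel\`a--Ascoli, it contains a uniformly convergent sequence of
distinct maps $f_k$. Put $g_k=f_{k+1}\circ f_k^{-1}$. The numbers
\[
 \varepsilon_k=\max_x\dist(g_k(x),x)=\max_y\dist(f_{k+1}(y),f_k(y))
\]
are positive and tend to $0$. Let $x_k$ be a point where the first maximum is
attained. We may assume that $x_k\to p$.

Cover $X$ by finitely many coordinate balls $(B_i,z_i)$, each relatively
compact in a larger chart. For large $k$, the maps
\[
 v_{i,k}=(z_i\circ g_k-z_i)/\varepsilon_k\colon B_i\to\CC^n
\]
are holomorphic and uniformly bounded. By Montel's theorem, along a subsequence
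they converge locally uniformly to holomorphic maps $v_i$. At each point of
$B_i\cap B_j$, Taylor's formula gives
$v_{j,k}=d(z_j\circ z_i^{-1})\,v_{i,k}+O(\varepsilon_k)$. Hence the $v_i$
define a holomorphic vector field $v$ on $X$. If $p\in B_i$, then
$|v_{i,k}(x_k)|$ stays away from $0$ by the choice of $x_k$. So $v(p)\ne0$,
contradicting Lemma~\ref{fields}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Apply Lemma~\ref{key} with $K=X$ to $g$ and to $g^{-1}$:
\[
 \|dg_x\|\le C\,J_g(x)=\frac{C}{J_{g^{-1}}(g(x))}\le C^3
 \qquad(g\in\Aut(X),\ x\in X).
\]
By Lemma~\ref{cartan}, $\Aut(X)$ is finite.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{secB}

This section is not needed for Theorem~\ref{A}. Let $G=\Aut(X)$, and take the
Hermitian metric to be K\"ahler, with form $\omega$. Integrals of functions are
taken against its volume form. The real Jacobian of $g\in G$ is $J_g^2$.

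The three lemmas use the hypothesis only through \eqref{lower}. That condition
is local, and by invariance of $e$ it also holds on each $g(U)$. We may
therefore replace $\Delta$ by $\bigcap_{g\in G}g(\Delta)$, which still
satisfies (a) or (b). Now $U$ is $G$-invariant, so $G$ acts on
\[
 W=\ker\bigl(H^2(X,\RR)\to H^2(U,\RR)\bigr)
 \qquad\text{and}\qquad Q=H^2(X,\RR)/W.
\]

\subsection*{Step 1: $G$ acts on $W$ through a finite group}
The space $W$ is the image of $H^2(X,U;\RR)$. By Poincar\'e--Lefschetz duality
\cite[\S VI.8]{Bre}, the latter is the dual of the \v Cech cohomology group
$\check H^{2n-2}(\Delta,\RR)$.

In case (a) we use Szpilrajn's theorem \cite[Chapter VII]{HW}: a compact metric
space with $\mathcal H^m=0$ has covering dimension at most $m-1$. Thus
$\check H^{2n-2}(\Delta,\RR)=0$, and $W=0$.

In case (b) we get $H^2(X,U;\RR)\cong H_{2n-2}(\Delta,\RR)$. This space is
spanned by the fundamental classes of the finitely many irreducible components
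of $\Delta$ of dimension $n-1$ \cite{BH}, and $G$ permutes these components.

\subsection*{Step 2: $G$ acts on $Q$ through a finite group}
Let $\alpha$ be a smooth closed real $2$-form on $X$, and let $\eta$ be a
smooth closed real $(2n-2)$-form with compact support $K\subset U$. By
Lemma~\ref{key}, with $C'$ depending only on $\alpha$ and $\eta$,
\[
 \Bigl|\int_Xg^*\alpha\wedge\eta\Bigr|
 \le C'\int_K\|dg\|^2\le C'C^2\int_XJ_g^2=C'C^2\vol(X)\qquad(g\in G).
\]
By Poincar\'e duality on $U$, the functionals
$[\alpha]\mapsto\int\alpha\wedge\eta$ have common kernel $W$, so they span
$Q^*$. Hence every $G$-orbit in $Q$ is bounded.

The subspace $W$ is rational, since it consists of the classes that vanish on
all integral $2$-cycles in $U$. The image of $H^2(X,\ZZ)$ in $Q$ is therefore a
$G$-invariant lattice spanning $Q$. Each vector in a basis of this lattice has
a bounded, hence finite, orbit. This proves the claim.

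\subsection*{Step 3: a subgroup of finite index fixes the K\"ahler class}
Let $G_0\subset G$ be the subgroup acting trivially on $W$ and on $Q$. It has
finite index by Steps 1 and 2. For $g\in G_0$ we have
$g^*[\omega]=[\omega]+w$ with $w\in W$, and $g^*w=w$. So the K\"ahler forms
$\omega_m=(g^m)^*\omega$ have classes $[\omega]+mw$ for all $m\in\ZZ$.

The number $\int_X\omega_m\wedge\omega^{n-1}$ is positive and affine in
$m\in\ZZ$, so it is constant. A positive $(1,1)$-form is bounded by its trace.
Hence the $\omega_m$ are bounded in $L^1$, and their classes are bounded. Thus
$w=0$.

\subsection*{Step 4: $G_0$ is finite}
This follows at once from Lemma~\ref{fields} and the theorem of Fujiki and
Lieberman \cite{Fu,Li} that the stabilizer of a K\"ahler class has finitely
many connected components. Here is a direct proof which avoids that theorem.

For $g\in G_0$, the $\partial\bar\partial$-lemma gives
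$g^*\omega=\omega+\ddb u_g$ with $u_g$ smooth and $\max u_g=0$. The Laplacians
of the $u_g$ are uniformly bounded below, because $g^*\omega>0$. Green's
formula at a maximum point therefore gives $\int_X|u_g|\le A$, with $A$
independent of $g$. Next,
\[
 \ddb(u_g+u_{g^{-1}}\circ g)=(g^*\omega-\omega)+(\omega-g^*\omega)=0.
\]
Both summands are nonpositive, so $|u_g|+|u_{g^{-1}}\circ g|$ is a constant
$M_g$. Integrate over a fixed closed ball $K\subset U$, on which
$J_g\ge C^{-2}$ by Lemma~\ref{key}:
\[
 M_g\vol(K)\le\int_X|u_g|+C^4\int_X|u_{g^{-1}}\circ g|\,J_g^2\le(1+C^4)A.
\]
Thus the functions $u_g$, $g\in G_0$, are uniformly bounded.

Suppose that $G_0$ is infinite. By Lemma~\ref{cartan}, there are $g_k\in G_0$
with $1/r_k:=\max_X\|dg_k\|\to\infty$. We may assume that the maximum is
attained at points $x_k\to p$. Work in a small coordinate ball around $p$, on
which $\omega=\ddb\rho$ with $\rho$ bounded. The maps $F_k(z)=g_k(x_k+r_kz)$
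are defined on balls exhausting $\CC^n$. Their differentials are uniformly
bounded, and $\|(dF_k)_0\|$ stays away from $0$. So a subsequence converges to
a nonconstant holomorphic map $F\colon\CC^n\to X$.

On the other hand, $F_k^*\omega=\ddb\psi_k$, where the functions
$\psi_k(z)=(\rho+u_{g_k})(x_k+r_kz)$ are plurisubharmonic and uniformly
bounded. A subsequence of $(\psi_k)$ converges in $L^1_{\mathrm{loc}}$ to a
bounded plurisubharmonic function on $\CC^n$, which is constant by Liouville's
theorem. Hence $F^*\omega=0$ and $F$ is constant, a contradiction. So $G_0$ is
finite, and therefore so is $G$. \qed

\end{document}
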